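\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\dR}{\mathbb R}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\e}{e}
\newcommand{\ud}{\,\mathrm d}

\begin{document}

\title[The sharp $L^1$ criterion]{The sharp $L^1$ criterion for Piatetski-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Spiegelhofer bounds the difference
\[
\sum_{n\le N}\varphi(\floor{n^c})-\frac1c\sum_{m\le N^c}\varphi(m)m^{\frac1c-1}
\]
by an $L^1$ norm of the exponential sums of $\varphi$ over intervals of length $z$. We replace his estimate by a smaller one and prove a matching lower bound. If the norm is $O(z^a)$, his theorem shows that the difference is $o(N)$ for $c<2/(1+a)$. For $a<1/5$ we enlarge this range to all noninteger $c<3/(1+4a)$. For $a\ge1/3$ we prove that it cannot be enlarged, and for $a\ge1/2$ we determine the exact order of the best possible error term.
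\end{abstract}

\maketitle

\section{Introduction}

For a noninteger $c>1$, the integers $\floor{n^c}$ form a Piatetski-Shapiro sequence. Given a bounded arithmetic function $\varphi$, the substitution $m=n^c$ suggests that
\[
E(N)=\sum_{1\le n\le N}\varphi(\floor{n^c})-\frac1c\sum_{1\le m\le N^c}\varphi(m)m^{\frac1c-1}
\]
should be $o(N)$. Mauduit and Rivat~\cite{MR} proved this for $q$-multiplicative functions and $c<7/5$. Spiegelhofer~\cite{S14} found a criterion that applies to arbitrary $\varphi$, and used it to reach $c\le1.42$ for the Thue--Morse sequence. For that sequence the range was then extended to $c<3/2$ by M\"ullner and Spiegelhofer~\cite{MS} and to $c<2$ by Spiegelhofer~\cite{S20}. These extensions use the binary digits, and they leave the general criterion as it was. The general criterion is our subject.

Call $f\in C^2(\dR^+)$ \emph{admissible} if $f,f',f''>0$ and if, for some $c_1\ge1/2$ and $c_2>0$, we have $c_1f''(x)\le f''(y)\le c_2f''(x)$ whenever $x\le y\le2x$. Throughout, $A\ge2$ is an integer with $f'(A)\ge1$. We put $D=f'(A)$, $\lambda=f''(A)$ and
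\begin{align*}
\Delta=\Delta(\varphi)&=\sum_{A<n\le2A}\varphi(\floor{f(n)})-\sum_{f(A)<m\le f(2A)}\varphi(m)(f^{-1})'(m),\\
L(z)&=\int_0^1\sup_{f(A)<x\le f(2A)}\Bigl|\sum_{x<m\le x+z}\varphi(m)\e(m\theta)\Bigr|\ud\theta,\\
u&=\lambda z^2/D^2,\qquad v=DL(z)/z .
\end{align*}

\begin{thmA}[{Spiegelhofer \cite[Theorem 1]{S14}}]
If $f$ is admissible, $|\varphi|\le1$ and $z>0$, then $|\Delta|/A\ll_f u+v(\log A)^3$.
\end{thmA}

For $0<a<1$, let $\cH(a)$ be the class of functions $\varphi$ with $|\varphi|\le1$ and
\[
\int_0^1\sup_{x\ge0}\Bigl|\sum_{x<m\le x+z}\varphi(m)\e(m\theta)\Bigr|\ud\theta\ll_\varphi z^a\qquad(z\ge1).
\]
For $\varphi\in\cH(a)$ and $c<2/(1+a)$, Theorem A gives $E(N)\ll N^{1-\eta+\eps}$ (see \cite[Corollary 1]{S14}), where
\begin{equation}\label{eta}
\eta=\frac{2-(1+a)c}{3-a}.
\end{equation}

We first find the true order of magnitude in Theorem A (Theorems~\ref{t1} and~\ref{t2}). When $z$ is chosen optimally the gain is logarithmic, and the lower bound shows that this is all that can be gained from intervals with $u\le1$. We then prove an estimate for longer intervals, where Theorem A is trivial (Theorem~\ref{t3}). For small $a$ this gains a power.

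To describe the consequences, let $c^*(a)$ be the supremum of the numbers $c_0$ such that $E(N)=o(N)$ for all $\varphi\in\cH(a)$ and all noninteger $c\in(1,c_0)$. We prove that
\begin{equation}\label{exact}
c^*(a)=\frac2{1+a}\qquad\text{for }\tfrac13\le a<1
\end{equation}
and
\begin{equation}\label{bounds}
\max\Bigl\{\frac2{1+a},\ \frac3{1+4a},\ a^{-1/3}-2\Bigr\}\le c^*(a)\le\frac1{2a}\qquad\text{for }0<a<\tfrac13 .
\end{equation}
In particular, $a\le1/8$ suffices for the whole interval $1<c<2$, which the range $c<2/(1+a)$ never covers. The exponents in the three applications in~\cite{S14} are about $0.41$, $8/9$ and $1/2$. By~\eqref{exact}, none of these applications can be extended on the basis of that exponent alone. We also remove the $\eps$ from the error term and show that $O(N^{1-\eta})$ is best possible when $a\ge1/2$.

We have not determined $c^*(a)$ for $a<1/3$. We do show that the upper bound in~\eqref{bounds} is the true value if the sums $\sum\e(\xi n^c)$ have square root cancellation for noninteger $c>3/2$.

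The upper bounds for $\Delta$ come from splitting the step function $\varphi(\floor y)$ into dyadic frequency ranges, each of which is treated on intervals of its own length. Pairing an $L^1$ norm with uniform bounds for $\sum\e(\xi n^c)$, which gives the third entry in~\eqref{bounds}, is the idea used by Morgenbesser~\cite{M} for digit sums in large bases. Our extremal examples are built on a Farey dissection of the range of $f'$, a device familiar from the Bombieri--Iwaniec method. To reach $a=1/3$ in~\eqref{exact} we average over $c$ and apply the decoupling theorem of Bourgain and Demeter~\cite{BD}.

We write $\e(x)=\exp(2\pi ix)$, $\|x\|=\min_{n\in\dZ}|x-n|$ and $\widehat G(\xi)=\int G(x)\e(-\xi x)\ud x$. The numbers $1,2,4,\ldots$ are called \emph{dyadic}. Implied constants may depend on $f$, $a$, $\eps$ and the constant in the definition of $\cH(a)$. We use the following standard estimates, in which $p$ is real, $p'$ is monotone and $I$ is an interval of length at most $P$, where $P\ge1$ (see \cite[Theorems 2.1, 2.2]{GK} and \cite[Lemmas 4.2, 4.8]{T}).
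\begin{itemize}
\item[(E1)] If $\|p'\|\ge\delta$, then $\sum_{n\in I}\e(p(n))\ll1/\delta$.
\item[(E2)] If $|p''|\asymp\delta$, then $\sum_{n\in I}\e(p(n))\ll P\delta^{1/2}+\delta^{-1/2}$.
\item[(E3)] If $|p'|\le1/2$, then $\sum_{n\in I}\e(p(n))-\int_I\e(p(x))\ud x\ll1$.
\item[(E4)] If $|p'|\ge\delta$, then $\int_I\e(p(x))\ud x\ll1/\delta$.
\end{itemize}

\section{Main results}

In this section $f$ is admissible and $\omega=D/(A\lambda)$. By \cite[Lemma 7]{S14} we have $f'\asymp D$ and $f''\asymp\lambda$ on $[A,2A]$, and
\begin{equation}\label{basic}
A\lambda\gg1,\qquad1\ll\omega\ll\log A,\qquad D\to\infty\quad(A\to\infty).
\end{equation}
For $f(x)=x^c$ the number $\omega$ is constant. Define
\[
\Psi(u,v)=\min\bigl\{1,\ \omega v+v\log(2+1/v)+u^{1/3}v^{2/3}\bigr\},\qquad\Psi(u,0)=0.
\]

\begin{thm}\label{t1}
If $|\varphi|\le1$, $z>0$ and $u\le1$, then $|\Delta|/A\ll\Psi(u,v)$. In particular, $|\Delta|/A\ll u+v\log A$.
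\end{thm}

This bound is attained for every admissible $f$.

\begin{thm}\label{t2}
Let $A$ be sufficiently large, $z\ge D$ and $u\le1$. Let $v_0\le1$ satisfy $v_0z/D\ge(z/D)^{1/4}+\log z$. Then there is a function $\varphi$ with
\[
|\varphi|\le1,\qquad v\le v_0,\qquad|\Delta|/A\gg\Psi(u,v_0).
\]
\end{thm}

A condition on the third derivative allows us to use longer intervals.

\begin{thm}\label{t3}
Suppose in addition that $f\in C^3(\dR^+)$ and that $f'(x)\asymp xf''(x)\asymp x^2|f'''(x)|$ for $x\ge2$. Put $\mu=|f'''(A)|$. If $|\varphi|\le1$ and $z>0$, then
\[
\frac{|\Delta|}A\ll(\log A)^2\Bigl((D/z)^{1/2}L(z)+\mu^{1/7}L(z)^{6/7}\Bigr).
\]
\end{thm}

Theorems~\ref{t1} and~\ref{t3} follow from the next two propositions. Fix a smooth function $w\ge0$ with support in $[-1,1]$ and integral $1$. Given $K\ge1$, put $w_t(x)=w((x-t)/K)$ and
\begin{align*}
\cE(G)&=\sum_{A<n\le2A}G(n)-\int_A^{2A}G(x)\ud x,\\
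B(\xi,K)&=\frac1K\int_{A+K\le t\le2A-K}\abs{\cE\bigl(w_t\e(\xi f)\bigr)}\ud t,\\
B_X(K)&=\frac1X\sum_{k\in\dZ}\Bigl(1+\frac{|k|}X\Bigr)^{-3}\sup_{k\le\xi\le k+1}B(\xi,K).
\end{align*}

\begin{prp}\label{p1}
There is $\kappa=\kappa(f)\in(0,1)$ with the following property. Let $|\varphi|\le1$ and let $Y$ be dyadic. For each dyadic $X\le Y$, let $K_X\ge1$ and $z_X\ge DK_X/\kappa$. Then
\[
|\Delta|\ll\frac AY+\sum_{X\le Y\text{ dyadic}}\Bigl(K_X+\bigl(1+L(z_X)\bigr)B_X(K_X)\Bigr).
\]
\end{prp}

\begin{prp}\label{p2}
Let $X\ge1$.
\begin{itemize}
\item[(a)] If $1\le K\le(X\lambda)^{-1/2}$, then $K+B_X(K)\ll(1+\omega/X)A/K$.
\item[(b)] If $f$ is as in Theorem~\ref{t3} and $1\le K\le(X\mu)^{-1/3}$, then $K+B_X(K)\ll AK^{-1/2}\log A$.
\end{itemize}
\end{prp}

For the lower bounds we use the following majorant of $L(z)$, in which $I$ runs through all intervals of length at most $z$:
\[
L^*(\varphi,z)=\int_0^1\sup_{I}\Bigl|\sum_{m\in I}\varphi(m)\e(m\theta)\Bigr|\ud\theta .
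\]

\begin{prp}\label{p3}
There is $\eps_0=\eps_0(f)\in(0,1/2)$ with the following property. Let $A$ be sufficiently large, $Y\ge1/\eps_0$ and $\lambda Y^3\le\eps_0$. Then there are functions $\varphi^\flat$ and $\varphi^\sharp$, supported on integers in $(f(A),f(2A)]$ that lie within $1/2$ of some $f(n)$, such that
\begin{gather*}
|\varphi^\flat|\le1,\qquad\sum_m|\varphi^\flat(m)|\ll A/Y,\qquad\Delta(\varphi^\flat)\gg A/Y,\\
|\varphi^\sharp|\le Y,\qquad\Delta(\varphi^\sharp)\gg A\log Y,
\end{gather*}
and such that for all $K\ge1$
\begin{align}
L^*(\varphi^\flat,KD)&\ll(1+K\lambda Y^2)\Bigl(\log Y+\frac{\min\{K,(Y\lambda)^{-1/2}\}}Y\Bigr),\label{flat}\\
L^*(\varphi^\sharp,KD)&\ll(1+K\lambda Y^2)(K+Y\log Y).\label{sharp}
\end{align}
\end{prp}

\section{Applications}

In this section $f(x)=x^c$, where $c>1$ is not an integer, and $\eta$ is given by~\eqref{eta}.

\begin{cor}\label{c1}
Let $0<a<1$, $\varphi\in\cH(a)$ and $N\ge2$.
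\begin{itemize}
\item[(i)] If $c\le2/(1+a)$, then $E(N)\ll N^{1-\eta}$.
\item[(ii)] If $c<3/(1+4a)$, then $E(N)\ll N^{1-\eta'}(\log N)^2$, where
\[
\eta'=\frac{3-(1+4a)c}{7-2a}.
\]
\item[(iii)] If $ac(c+2)(c+3)<1$, then $E(N)\ll N^{1-\delta}$ for some $\delta>0$.
\end{itemize}
\end{cor}

\begin{proof}
Since $E(2A)-E(A)=\Delta$ and $E(N+1)-E(N)\ll1$, it is enough to prove the corresponding bounds for $\Delta$ when $A$ is large.

(i) The definition of $\eta$ gives
\begin{equation}\label{balance}
0\le3\eta<2-c,\qquad D^a(A^\eta\lambda)^{(1-a)/2}\asymp A^{-\eta}.
\end{equation}
Take a dyadic $Y\asymp A^\eta$, and put $K_X=(X\lambda)^{-1/2}\ge1$ and $z_X=DK_X/\kappa$. Propositions~\ref{p1} and~\ref{p2}(a) yield
\[
\frac{|\Delta|}A\ll\frac1Y+\sum_{X\le Y\text{ dyadic}}D^a(X\lambda)^{(1-a)/2}\ll A^{-\eta}.
\]

(ii) Apply Theorem~\ref{t3} with $z=A^{(5c-1)/(7-2a)}$. Both terms in the parentheses are $O(A^{-\eta'})$.

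(iii) Suppose that, for some $\sigma\in(ac,1)$,
\begin{equation}\label{sigma}
\sum_{n\in I}\e(\xi n^c)-\int_I\e(\xi x^c)\ud x\ll A^{1-\sigma}
\end{equation}
for all $|\xi|\le A$ and all intervals $I\subseteq[A,2A]$. Put $\rho=(\sigma-ac)/3$, and take $Y\asymp A^\rho$, $K_X=K=A^{1-\rho}$ and $z_X=DK/\kappa$. Partial summation gives $B(\xi,K)\ll A^{1-\sigma+\rho}$ for $|\xi|\le A$, while $B(\xi,K)\ll A$ for all $\xi$. Hence $B_X(K)\ll A^{1-\sigma+\rho}$. As $L(z_X)\ll A^{ac}$, Proposition~\ref{p1} gives $\Delta\ll A^{1-\rho}\log A$.

It remains to prove~\eqref{sigma} with $\sigma=1/((c+2)(c+3))$. By (E3) we may assume that $|\xi|f'(2A)>1/2$. The integral is then $O(1)$, and there is an integer $k$ with $3\le k<c+3$ such that $\lambda_k=|\xi|A^{c-k}$ satisfies $A^{-2}\ll\lambda_k\le A^{-1}$. By Heath-Brown's estimate \cite[Theorem 1]{HB}, a sum of length at most $A$ whose phase has $k$-th derivative of order $\lambda_k$ is
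\[
\ll A^{1+\eps}\Bigl(\lambda_k^{\frac1{k(k-1)}}+A^{-\frac1{k(k-1)}}+A^{-\frac2{k(k-1)}}\lambda_k^{-\frac2{k^2(k-1)}}\Bigr).
\]
This is $O(A^{8/9+\eps})$ if $k=3$ and $O(A^{1-1/(k(k-1))+\eps})$ if $k\ge4$. Both bounds suffice.
\end{proof}

The lower bounds for $c^*(a)$ in~\eqref{exact} and~\eqref{bounds} follow. If~\eqref{sigma} holds for all $\sigma<1/2$ and all noninteger $c>3/2$, then the proof of (iii), together with (i) for $c\le3/2$, gives $c^*(a)\ge1/(2a)$ for $a<1/3$.

\subsection{The optimal error term}

\begin{thm}\label{t4}
Let $0<a<1$ and $1<c\le2/(1+a)$, and assume that
\begin{equation}\label{cond}
a(c-\eta)>(1-a)(1-\eta).
\end{equation}
Then there is $\varphi\in\cH(a)$ such that $\limsup_{N\to\infty}|E(N)|/N^{1-\eta}>0$.
\end{thm}

Condition~\eqref{cond} always holds when $a\ge1/2$. At the endpoint $c=2/(1+a)$, where $\eta=0$, it is equivalent to $c<\sqrt2$. The following lemma reduces the construction to a single value of $A$.

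\begin{lem}\label{glue}
Let $0<a<1$ and $\beta>0$. Suppose that for infinitely many $A$ there is a function $\varphi_A\ll1$, supported in $(A^c,(2A)^c]$, with the following properties: its variation on every interval of length $D$ is $O(1)$; we have $L^*(\varphi_A,z)\ll z^a$ for $z\ge D$; and $|\Delta(\varphi_A)|\gg A^\beta$. Then $\limsup|E(N)|/N^\beta>0$ for some $\varphi\in\cH(a)$.
\end{lem}

\begin{proof}
Choose large such values $A_1<A_2<\cdots$ with $(2A_{i-1})^c\le D_i^a$, where $D_i=f'(A_i)$. The supports are disjoint, and we put $\varphi=\sum_i\varphi_{A_i}$. Let $z\ge1$. An interval of length $z$ meets the supports of at most two of the pieces with $D_j>z$. By partial summation, these pieces together contribute
\[
\ll\int_0^1\min\{z+1,\|\theta\|^{-1}\}\ud\theta\ll z^a
\]
to $L^*(\varphi,z)$. If there are other pieces, let $i$ be the largest index with $D_i\le z$. The $i$-th piece contributes $O(z^a)$, and the earlier ones contribute $O((2A_{i-1})^c)=O(z^a)$. Thus a nonzero multiple of $\varphi$ belongs to $\cH(a)$. Finally, $|E(2A_i)-E(A_i)|\gg A_i^\beta$.
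\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Put $Y=A^\eta/\eps_0$. By~\eqref{balance} we have $\lambda Y^3\to0$, so we can take $\varphi_A=\varphi^\flat$ from Proposition~\ref{p3}. To apply Lemma~\ref{glue} with $\beta=1-\eta$, we only have to show that $L^*(\varphi^\flat,z)\ll z^a$ for $z=KD\ge D$.

Let $K_0=(Y\lambda)^{-1/2}$ and $z_0=DK_0\asymp A^{(c-\eta)/2}$. By~\eqref{balance} we have $K_0/Y\asymp z_0^a$. If $z\le z_0$, then $K\lambda Y^2\le1$, and~\eqref{flat} gives
\[
L^*(\varphi^\flat,z)\ll\log Y+z_0^a\,z/z_0\ll z^a .
\]
If $z>z_0$, then~\eqref{flat} gives
\[
L^*(\varphi^\flat,z)\ll(1+K\lambda Y^2)K_0/Y\ll z_0^a+z/z_0 .
\]
On the other hand, the Rademacher--Menshov inequality gives
\[
L^*(\varphi^\flat,z)\ll\Bigl(\sum_m|\varphi^\flat(m)|^2\Bigr)^{1/2}\log A\ll A^{(1-\eta)/2}\log A .
\]
These two bounds suffice, since by~\eqref{cond}
\[
\min\{z/z_0,\ A^{(1-\eta)/2}\log A\}\le z^az_0^{-a}A^{(1-a)(1-\eta)/2}\log A\ll z^a.\qedhere
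\]
\end{proof}

\subsection{The optimal range of exponents}

\begin{thm}\label{t5}
The following holds for almost all $c>1$. Let $a<1$ satisfy $a\ge2/c-1$ if $c<3/2$, and $a>1/(2c)$ if $c>3/2$. Then there is $\varphi\in\cH(a)$ such that $\limsup_{N\to\infty}|E(N)|/N>0$.
\end{thm}

This gives the upper bounds in~\eqref{exact} and~\eqref{bounds}. Moreover, for almost all $c<3/2$, we have $E(N)=o(N)$ throughout $\cH(a)$ if and only if $c<2/(1+a)$.

We use the planar case of \cite[Theorem 1.1]{BD}.

\begin{thmB}[Bourgain and Demeter]
Let a compact smooth convex plane curve with nonvanishing curvature be divided into arcs of length $\asymp\rho$, where $0<\rho<1$. If $\widehat F_j$ is supported within distance $O(\rho^2)$ of the $j$-th arc, then
\[
\Bigl\|\sum_jF_j\Bigr\|_{L^6(\dR^2)}\ll\rho^{-\eps}\Bigl(\sum_j\|F_j\|_{L^6(\dR^2)}^2\Bigr)^{1/2}.
\]
\end{thmB}

The next lemma is an instance of variable coefficient decoupling, for which see Beltran, Hickman and Sogge~\cite{BHS} and Iosevich, Liu and Xi~\cite{ILX}. In the range that we need, their idea of local linearization gives a short proof.

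\begin{lem}\label{six}
Fix $C\ge1$ and a compact set $\Omega\subset\dR\times\dR^+$. If $H\ge1$, $T\ge H^3$ and $\mathcal S$ is a set of integers in $[H/C,CH]$, then
\[
\Bigl\|\sum_{h\in\mathcal S}\e\bigl(T\exp(y_1)(h/H)^{y_2}\bigr)\Bigr\|_{L^6(\Omega)}\ll T^\eps|\mathcal S|^{1/2}.
\]
\end{lem}

\begin{proof}
We may assume that $\eps$ is small and $T$ is large. Put $x_h=\log(h/H)$ and $\phi(y,x)=T\exp(y_1+y_2x)$. For an interval $U$, let $G_U(y)$ be the sum of $\e(\phi(y,x_h))$ over the $h\in\mathcal S$ with $x_h\in U$.

Suppose that $U\subseteq[-\log C,\log C]$ has length $O(\delta)$, where $T^{-1/3}\le\delta\le1$. Divide it into intervals $U'$ of length $\delta'=(\delta/T)^{1/4}$, the last one possibly shorter. We claim that
\begin{equation}\label{step}
\|G_U\|_{L^6(\Omega)}\ll T^\eps\Bigl(\sum_{U'}\|G_{U'}\|_{L^6(\Omega')}^2\Bigr)^{1/2}+T^{-10},
\end{equation}
where $\Omega'\subset\dR\times\dR^+$ is any fixed compact neighbourhood of $\Omega$.

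Let $r=(T\delta)^{-1/2}\le T^{-1/3}$. Cover $\Omega$ by discs of radius $r$ with centres $y^0\in\Omega$, so that the doubled discs have bounded overlap. Fix a smooth function $\chi$ that equals $1$ on the unit disc and is supported in its double. Choose $x^0\in U$ and put $\tilde\phi(y,x)=\phi(y,x)-\phi(y,x^0)$. Replacing $\phi$ by $\tilde\phi$ does not change $|G_U|$ or $|G_{U'}|$.

For $x\in U$, all $y$-derivatives of $\tilde\phi$ are $O(r^{-2})$. Therefore
\[
\chi\Bigl(\frac{y-y^0}r\Bigr)\e\bigl(\tilde\phi(y,x)\bigr)=\e\bigl(\nabla_y\tilde\phi(y^0,x)\cdot y\bigr)\,b_x\Bigl(\frac{y-y^0}r\Bigr),
\]
where the derivatives of $b_x$ of each order are uniformly bounded. After a change of size $O(T^{-100})$ in $L^6(\dR^2)$, this function has Fourier support within $T^\eps/r$ of $\nabla_y\tilde\phi(y^0,x)$. Now
\[
\nabla_y\phi(y^0,x)=T\exp(y_1^0)\bigl(t,(t\log t)/y_2^0\bigr),\qquad t=\exp(y_2^0x).
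\]
After an affine change of the frequency variable, the support therefore lies within $O(T^\eps/(rT))=O(T^\eps\delta'^2)$ of the point $(t,t\log t)$. These points lie on a fixed curve of nonvanishing curvature, and $\mathrm dt/\mathrm dx\asymp1$.

Apply Theorem B with $\rho=T^{\eps/2}\delta'$. Each arc comprises $O(T^{\eps/2})$ intervals $U'$, which we separate by the triangle and Cauchy--Schwarz inequalities. This proves~\eqref{step} with $\Omega$ and $\Omega'$ replaced by the disc and its double, and with error $T^{-50}$. Summing sixth powers over the discs and using Minkowski's inequality gives~\eqref{step}.

Starting from $\delta=1$, apply~\eqref{step} $j$ times. The resulting intervals have length at most $T^{-(1-4^{-j})/3}$. Since $H\le T^{1/3}$, each contains $O(T^{4^{-j}})$ points $x_h$. The trivial estimate on these intervals bounds the norm in the lemma by $O(T^{j\eps+4^{-j}}|\mathcal S|^{1/2})$. Take $j$ large and then $\eps$ small.
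\end{proof}

\begin{prp}\label{p4}
For almost all $c>1$ the following holds for every $\eps>0$. If $A,H,K$ are dyadic, $H^2\le A$ and $K\le A$, then
\[
\int_{1/20}^{1/10}\max_I\Bigl|\sum_{n\in I}\e\bigl(\zeta HA(n/A)^c\bigr)\Bigr|\ud\zeta\ll(A/H)^{1/2}+A^{1/6+\eps}K^{1/3},
\]
where $I$ runs through the subintervals of $(A,2A]$ of length at most $K$.
\end{prp}

\begin{proof}
Restrict $c$ to a compact subinterval of $(1,\infty)$, and put $s=c/(c-1)$ and $p(x)=\zeta HA(x/A)^c$. Define $x_h$ by $p'(x_h)=h$. Van der Corput's $B$-process \cite[Lemma 3.6]{GK} gives
\[
\sum_{n\in I}\e(p(n))=\sum_{h\in p'(I)}\frac{\e(p(x_h)-hx_h+1/8)}{p''(x_h)^{1/2}}+O\bigl(\log(H+2)+(A/H)^{1/2}\bigr).
\]
Here $p''(x_h)$ is monotone in $h$ and of order $H/A$, and
\[
hx_h-p(x_h)=HA\,s^{-1}(c\zeta)^{1-s}(h/H)^s .
\]
Put $\ell=KH/A$. By partial summation, the maximum in the proposition is $O((A/H)^{1/2}(1+W))$, where
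\[
W=W(\zeta,c)=\max_{I'}\Bigl|\sum_{h\in I'}\e\bigl(HA\,s^{-1}(c\zeta)^{1-s}(h/H)^s\bigr)\Bigr|.
\]
The maximum is over intervals $I'\subseteq[H/C,CH]$ of length at most $C\ell$, for a suitable constant $C$. If $\ell<1$, then $W\ll1$.

Let $\ell\ge1$. The integers in $I'$ can be partitioned into blocks $[i2^j,(i+1)2^j)\cap\dZ$ with $2^j\ll\ell$, using at most two blocks for each $j$. For a given $j$ there are $O(H/2^j)$ possible blocks, and we bound the maximum over them by the $\ell^6$ norm. The map
\[
(\zeta,c)\mapsto(y_1,y_2)=\bigl(\log(s^{-1}(c\zeta)^{1-s}),\,s\bigr)
\]
is a diffeomorphism onto its image, independent of $A,H,K$. Lemma~\ref{six} with $T=HA\ge H^3$ therefore gives
\[
\|W\|_{L^6(\mathrm d\zeta\,\mathrm dc)}\ll A^{\eps/2}\sum_{1\le2^j\ll\ell}\bigl(H2^{-j}\,2^{3j}\bigr)^{1/6}\ll A^{\eps/2}H^{1/6}\ell^{1/3}.
\]
Consequently the sum of $A^{-\eps}H^{-1/6}\ell^{-1/3}\int W\ud\zeta$ over all our triples with $\ell\ge1$ is integrable in $c$, and so it is finite for almost all $c$. Since $(A/H)^{1/2}H^{1/6}\ell^{1/3}=A^{1/6}K^{1/3}$, the result follows on letting $\eps$ run through a sequence tending to $0$.
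\end{proof}

\begin{proof}[Proof of Theorem~\ref{t5}]
Let $c$ be as in Proposition~\ref{p4}. Fix a Schwartz function $\psi$ such that $\widehat\psi$ is nonnegative, is supported in $[1/20,1/10]$ and has integral $1$. Then $\operatorname{Re}\psi\ge1/2$ on $[0,1]$. Let $A$ be a large dyadic number, let $H$ be the largest dyadic number not exceeding $\min\{A^{c-1},A^{1/2}\}$, and put $V=A^{c-1}/H\ge1$. Define
\[
\varphi_A(m)=\sum_{A<n\le2A}\psi\Bigl(\frac{n^c-m}V\Bigr)\qquad\text{for }A^c<m\le(2A)^c,
\]
and $\varphi_A(m)=0$ otherwise. We verify the hypotheses of Lemma~\ref{glue} with $\beta=1$.

The points $n^c$ are at least $D\ge HV$ apart. Hence $\varphi_A\ll1$, and its variation on intervals of length $D$ is $O(1)$. Moreover, $\operatorname{Re}\varphi_A(\floor{n^c})\ge1/2-O(1/H)$ for $A<n\le2A$, while the second sum in $\Delta(\varphi_A)$ is $O(AV/D)=O(A/H)$. Thus $|\Delta(\varphi_A)|\gg A$.

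Let $z\ge D$, and let $I\subseteq(A^c,(2A)^c]$ have length at most $z$. Write $d_n$ for the distance from $n^c$ to the nearer endpoint of $I$. The function
\[
m\mapsto\bigl(1_I(m)-1_I(n^c)\bigr)\psi\bigl((n^c-m)/V\bigr)
\]
has $\ell^1$ norm $O(V(1+d_n/V)^{-2})$ and variation $O((1+d_n/V)^{-2})$. Summing over $n$ and applying Poisson summation in $m$, we obtain for $0\le\theta<1$
\[
\sum_{m\in I}\varphi_A(m)\e(m\theta)=V\widehat\psi(V\theta)\sum_{n^c\in I}\e(\theta n^c)+O\bigl(\min\{V,\|\theta\|^{-1}\}\bigr).
\]
Let $K$ be the least dyadic number with $K\ge\min\{A,z/D\}$, so that $K\le A$ and $KD\le2z$. Substitute $\zeta=V\theta$. Proposition~\ref{p4} and the trivial estimate give
\begin{equation}\label{last}
L^*(\varphi_A,z)\ll\log A+\min\{K,(A/H)^{1/2}\}+A^{1/6+\eps}K^{1/3}.
\end{equation}
The first term is $O(z^a)$ because $z\ge D$.

Suppose that $c<3/2$. We may assume that $a=2/c-1>1/3$. Put $K_0=A^{1-c/2}\asymp(A/H)^{1/2}$. Then $(DK_0)^a\asymp K_0$, and hence $z^a\gg K_0(K/K_0)^a$. If $K\le K_0$, the trivial estimate $L^*(\varphi_A,z)\ll\log A+K$ suffices. If $K>K_0$, choose $\eps$ so small that $A^{1/6+\eps}\le K_0^{2/3}$, which is possible since $c<3/2$. The last two terms in~\eqref{last} are then $O(K_0(K/K_0)^{1/3})=O(z^a)$.

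Suppose that $c>3/2$. Then $(A/H)^{1/2}\asymp A^{1/4}$ and $\min\{K,A^{1/4}\}\le A^{1/6}K^{1/3}$. Since $K\le A$,
\[
A^{1/6+\eps}K^{1/3}\le A^{1/2+\eps}(K/A)^{1/(2c)}\ll A^\eps z^{1/(2c)}\ll z^a
\]
for small $\eps$. In both cases Lemma~\ref{glue} applies.
\end{proof}

\section{Proofs of the main results}

We write $g=f^{-1}$. On $[f(A),f(2A)]$ the function $g'$ is decreasing, of order $1/D$, and at most $1/D$.

\subsection{Proof of Proposition~\ref{p1}}

We may set $\varphi(m)=0$ for $m\le f(A)$, as these values occur on neither side. Put $\Phi(y)=\varphi(\floor y)$. The substitution $y=f(x)$ and the monotonicity of $g'$ show that
\[
\Delta=\cE(\Phi\circ f)+O(1).
\]
For $K\ge1$, the weight $K^{-1}\int_{A+K\le t\le2A-K}w_t(x)\ud t$ lies in $[0,1]$ and equals $1$ when $A+2K\le x\le2A-2K$. Thus every $G\ll1$ satisfies
\begin{equation}\label{local}
\cE(G)=\frac1K\int_{A+K\le t\le2A-K}\cE(w_tG)\ud t+O(K).
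\end{equation}

Let $\rho_X(y)=Xw(Xy)$. Put $k_1=1_{[0,1)}*\rho_1$, and $k_X=1_{[0,1)}*(\rho_X-\rho_{X/2})$ for dyadic $X\ge2$. These functions are supported in $[-1,2]$. Since
\[
\widehat w(\xi/X)-\widehat w(2\xi/X)\ll(|\xi|/X)(1+|\xi|/X)^{-3},
\]
they satisfy
\begin{equation}\label{kernel}
\widehat k_X(\xi)\ll X^{-1}(1+|\xi|/X)^{-3}.
\end{equation}
The functions $\Phi_X(y)=\sum_m\varphi(m)k_X(y-m)$ are bounded by $2$, and their sum over dyadic $X\le Y$ is $\Phi*\rho_Y$.

The remainder $\Phi-\Phi*\rho_Y$ is bounded by $2$ and vanishes unless $\|y\|\le1/Y$. With $Y'=\lceil Y/2\rceil$, it is therefore majorized by a constant times the Fej\'er kernel $\frac1{Y'}\sum_{|k|<Y'}(1-|k|/Y')\e(ky)$. By (E4) and~\eqref{local}, its contribution to $\cE(\Phi\circ f)$ is
\[
\ll\frac AY+\frac1Y\sum_{1\le k\le Y}\bigl(1+|\cE(\e(kf))|\bigr)\ll\frac AY+K_Y+B_Y(K_Y).
\]

Now fix $X$, and write $K=K_X$ and $z=z_X$. Let $F(\theta)$ be the integrand in $L(z)$, which has period $1$. Let $A+K\le t\le2A-K$. On the support of $w_t$, the function $\Phi_X\circ f$ involves only integers $m>f(A)$ with
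\[
f(t-K)-2\le m\le f(t+K)+1 .
\]
This range has length $O(DK)$. If $\kappa$ is small enough, all these integers lie in one interval $(x_0,x_0+z]$ with $f(A)<x_0\le f(2A)$. By Fourier inversion, on the support of $w_t$ we have
\[
\Phi_X(f(x))=\int_\dR\widehat k_X(\xi)\Bigl(\sum_{x_0<m\le x_0+z}\varphi(m)\e(-m\xi)\Bigr)\e(\xi f(x))\ud\xi .
\]
The inner sum is at most $F(-\xi)$ in absolute value, whatever $t$ is. Hence~\eqref{local} and~\eqref{kernel} give
\[
\cE(\Phi_X\circ f)\ll K+\int_\dR|\widehat k_X(\xi)|F(-\xi)B(\xi,K)\ud\xi\ll K+L(z)B_X(K).
\]
Summing over $X$ completes the proof.\qed

\subsection{Proof of Proposition~\ref{p2}}

Put $Q=1+|\xi|/X$.

(a) By~\eqref{basic} we have $K^2\le1/\lambda\ll A$, so $K\ll A/K$. For $A+K\le t\le2A-K$, let
\[
b(y)=w(y/K)\e\bigl(\xi(f(t+y)-f(t)-f'(t)y)\bigr).
\]
Since $|\xi|\lambda K^2\le Q$, we have $b''\ll Q^2/K^2$. It follows that $\widehat b(\beta)\ll K\min\{1,Q^2/(K\beta)^2\}$. By Poisson summation, $|\cE(w_t\e(\xi f))|\le\sum_{h\ne0}|\widehat b(h-\xi f'(t))|$. Therefore
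\[
B(\xi,K)\ll\int_A^{2A}\sum_{h\ne0}\min\Bigl\{1,\frac{Q^2}{K^2(h-\xi f'(t))^2}\Bigr\}\ud t .
\]
If $|\xi|f'(2A)\le1/2$, this is $O(A/K^2)$. Otherwise substitute $\beta=\xi f'(t)$. The new variable runs through an interval of length $O(|\xi|A\lambda)$, and the integral of the sum over any unit interval is $O(Q/K)$. Hence
\[
B(\xi,K)\ll\frac{AQ}K\Bigl(1+\frac1{|\xi|A\lambda}\Bigr).
\]
The last factor is $O(\omega)$ because $|\xi|\gg1/D$, and it is $O(1)$ if $|\xi|\ge1$. In $B_X(K)$, the terms $k=-1,0$ thus contribute $O(\omega A/(XK))$, and the others contribute $O(A/K)$.

(b) Here $\lambda\asymp D/A$ and $\mu\asymp D/A^2$. In particular $K\ll A^{2/3}$, so $K\ll AK^{-1/2}$. It suffices to prove that
\begin{equation}\label{third}
B(\xi,K)\ll QAK^{-1/2}\log A .
\end{equation}
If $|\xi|f'(2A)\le1/2$, then (E3) and partial summation give $B(\xi,K)\ll A/K$. Otherwise $H=|\xi|D\gg1$, and the integral in $\cE(w_t\e(\xi f))$ is $O(1)$ by (E4). For the sum $S_t=\sum_{A<n\le2A}w_t(n)\e(\xi f(n))$, expanding the square gives
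\[
\frac1K\int_\dR|S_t|^2\ud t\ll A+\sum_{1\le r\le2K}\Bigl|\sum_{A<n\le2A-r}\e\bigl(\xi(f(n+r)-f(n))\bigr)\Bigr| .
\]
The first and second derivatives of the last phase have orders $rH/A$ and $rH/A^2$. If the first derivative is at most $1/2$ in absolute value throughout, the inner sum is $O(A/(rH))$ by (E1). Otherwise $rH\gg A$, and it is $O((rH)^{1/2})$ by (E2). Since $K^3H\ll QA^2$, we obtain
\[
\frac1K\int_\dR|S_t|^2\ud t\ll A\log A+K^{3/2}H^{1/2}\ll QA\log A .
\]
The Cauchy--Schwarz inequality now gives~\eqref{third}.\qed

\subsection{Proofs of Theorems~\ref{t1} and~\ref{t3}}

We normalize $\varphi$ as in~\cite{S14}. Only its values on $(f(A),f(2A)+z]$ matter. Each of the claimed bounds, as a function $R$ of $L=L(z)$, satisfies $\sigma R(L/\sigma)\le R(L)$ for $0<\sigma\le1$. So we may assume that $\max|\varphi|=1$ on this interval. The $L^1$ norm of a trigonometric polynomial is at least the modulus of each coefficient, and hence $L\ge1$. Note also that $\Delta\ll A$ trivially.

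\begin{proof}[Proof of Theorem~\ref{t1}]
We may assume that $v\le\kappa$. Let $Y$ be the largest dyadic number not exceeding $\min\{1/v,(uv^2)^{-1/3}\}$, and put
\[
z_X=z,\qquad K_X=\min\{\kappa z/D,\ (X\lambda)^{-1/2}\}.
\]
We have $K_X\ge1$, because $z/D=L/v$ and $\lambda\le\lambda L^2=uv^2\le1$. Moreover, $L/K_X\ll v+v(uX)^{1/2}$. Propositions~\ref{p1} and~\ref{p2}(a), together with $u\le1$, give
\[
\frac{|\Delta|}A\ll\frac1Y+\omega v+v\log(2Y)+v(uY)^{1/2}\ll\omega v+v\log(2+1/v)+u^{1/3}v^{2/3}.
\]
The second assertion follows from $\omega\ll\log A$, $v\ge D/z\ge\lambda^{1/2}\gg A^{-1/2}$ and $u^{1/3}v^{2/3}\le u+v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
We may assume that $\kappa z\ge D$ and $\mu L^6\le1$. Let $Y$ be the largest dyadic number not exceeding $(\mu L^6)^{-1/7}$, so that $Y\ll A$. Take $z_X=z$ and $K_X=\min\{\kappa z/D,(X\mu)^{-1/3}\}\ge1$. Propositions~\ref{p1} and~\ref{p2}(b) give
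\[
\frac{|\Delta|}A\ll\frac1Y+L(\log A)^2\bigl((D/z)^{1/2}+(Y\mu)^{1/6}\bigr),
\]
and $L(Y\mu)^{1/6}\le(\mu L^6)^{1/7}$.
\end{proof}

\subsection{Proof of Proposition~\ref{p3}}

We may assume that $D\ge4$. Consider the reduced fractions $b/q$ with $Y<q\le2Y$ for which the interval
\[
\Bigl[\frac bq-\frac1{10Y^2},\ \frac bq+\frac1{10Y^2}\Bigr]
\]
is contained in $f'([A+1,2A-1])$. These intervals are disjoint. If $\eps_0$ is small, there are $\gg A\lambda Y^2$ of them, since $A\lambda\gg1$. The preimage of each under $f'$ contains $\asymp1/(\lambda Y^2)$ integers, and at least $4Y$ of them. Discard fewer than $q$ integers at one end, so that the number left is divisible by $q$, and call the remaining integers a \emph{block}. The union $\cN$ of the blocks satisfies $|\cN|\asymp A$.

If $n_0,\ldots,n_0+q-1$ belong to the block of $b/q$, then
\[
|f(n_0+j)-f(n_0)-jb/q|\le\frac q{10Y^2}<\frac1q\qquad(0\le j<q).
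\]
These $q$ values therefore have discrepancy $O(1/q)$ modulo $1$. It follows that every $1$-periodic function $G$ with variation $O(1)$ on a period satisfies
\begin{equation}\label{koksma}
\sum_{n\in\cN}G(f(n))=|\cN|\Bigl(\int_0^1G(y)\ud y+O(1/Y)\Bigr).
\end{equation}

Fix a smooth odd function $\psi\not\equiv0$, supported in $(-1/2,1/2)$, with $0\le\psi\le1$ on $[0,1/2]$. For $1\le X\le\eps_0Y$, put
\[
\varphi_X(m)=\sum_{n\in\cN}\psi\bigl(X(f(n)-m)\bigr).
\]
At most one term is nonzero, so $|\varphi_X|\le1$. By~\eqref{koksma} we have $\sum_m|\varphi_X(m)|\ll A/X$. For $A<n\le2A$, the value $\varphi_X(\floor{f(n)})$ is $\psi(X(f(n)-\floor{f(n)}))$ if $n\in\cN$, and it is $0$ otherwise. Hence~\eqref{koksma} gives
\[
\Delta(\varphi_X)=|\cN|\Bigl(\frac1X\int_0^{1/2}\psi(y)\ud y+O(1/Y)\Bigr)+O\Bigl(\frac A{XD}\Bigr).
\]
This is positive and $\gg A/X$ if $\eps_0$ is small and $A$ is large. Define
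\[
\varphi^\flat=\varphi_{\eps_0Y},\qquad\varphi^\sharp=\sum_{X\le\eps_0Y\text{ dyadic}}X\varphi_X .
\]
It remains to prove~\eqref{flat} and~\eqref{sharp}.

Let $I$ have length at most $KD$. The integers $n\in(A,2A]$ with $\floor{f(n)+1/2}\in I$ form an interval $I'$ with $O(K)$ elements. It meets $O(1+K\lambda Y^2)$ blocks. By Poisson summation, for $0\le\theta<1$,
\[
\sum_{m\in I}\varphi_X(m)\e(m\theta)=\sum_{\xi\in\theta+\dZ}\frac1X\widehat\psi\Bigl(\frac\xi X\Bigr)\sum_{n\in\cN\cap I'}\e(\xi f(n)).
\]
Let $S(\xi)$ be the part of the inner sum that comes from the block of $b/q$. Divide $\theta+\dZ$ into the groups $\{\theta+k:jq\le k<(j+1)q\}$, where $j\in\dZ$. For the $j$-th group put $R=2(|j|+1)$, so that $|\xi|\le RY$ and $1+|\xi|/Y\gg R$.

Within a group, the numbers $\xi b/q$ are equally spaced modulo $1$. On the block we have $|\xi f'(x)-\xi b/q|\le R/(10Y)$. By (E1), the sum of $|S(\xi)|$ over the members of the group with $\|\xi b/q\|\ge R/Y$ is therefore $O(Y\log Y)$. There are $O(R)$ other members. For each of them, the trivial estimate and (E2) with $P\asymp1/(\lambda Y^2)$ give
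\[
S(\xi)\ll\min\{K,\ R(|\xi|\lambda)^{-1/2}\}.
\]

Since $\widehat\psi$ decays rapidly and $\widehat\psi(0)=0$, the weight attached to $\xi$ for $\varphi^\flat$ is
\[
\ll Y^{-1}R^{-4}\min\{1,(|\xi|/Y)^{1/2}\}.
\]
The group thus contributes $O\bigl(R^{-4}\log Y+R^{-2}Y^{-1}\min\{K,(Y\lambda)^{-1/2}\}\bigr)$. For $\varphi^\sharp$ the weight is at most $\sum_X|\widehat\psi(\xi/X)|\ll R^{-4}$, and the group contributes $O(R^{-4}Y\log Y+R^{-3}K)$. Summing over the groups and the blocks proves~\eqref{flat} and~\eqref{sharp}.\qed

\subsection{Proof of Theorem~\ref{t2}}

Put $K=z/D$ and $L_0=v_0K$. The hypotheses say that
\[
\lambda K^2\le1,\qquad K^{1/4}+\log z\le L_0\le K .
\]
We may multiply $\varphi$ by a small constant. So it is enough to find, for each of the three summands $\beta$ in $\Psi(u,v_0)$, a function $\varphi\ll1$ with $L^*(\varphi,z)\ll L_0$ and $|\Delta|\gg A\min\{1,\beta\}$.

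\emph{The term $\omega v_0$.} Let $\varphi_0(m)=\e(g(m))$ for $f(A)<m\le f(2A)$, and $\varphi_0(m)=0$ otherwise. Since $g(\floor{f(n)})=n+O(1/D)$, the first sum in $\Delta(\varphi_0)$ is $A+O(A/D)$. The second is $O(1)$ by (E1) and partial summation. The values of $g'$ lie in an interval $U$ of length $O(A\lambda/D^2)=O(1/(\omega D))$. By (E1),
\[
L^*(\varphi_0,z)\ll\int_0^1\min\Bigl\{z,\frac1{\operatorname{dist}(-\theta,U+\dZ)}\Bigr\}\ud\theta\ll\frac K\omega+\log z .
\]
Thus $\varphi=\min\{1,\omega v_0\}\varphi_0$ has the required properties. As $\omega\gg1$, this proves the theorem if $v_0>\eps_0^3$. From now on let $v_0\le\eps_0^3$.

\emph{The term $v_0\log(2+1/v_0)$.} Take $Y=v_0^{-1/2}\ge1/\eps_0$. Then $Y^2\le K$, so that $\lambda Y^3\le1/Y\le\eps_0$ and $K\lambda Y^2\le1$. By Proposition~\ref{p3}, the function $\varphi=v_0\varphi^\sharp$ is bounded by $1$ and satisfies
\[
L^*(\varphi,z)\ll v_0(K+Y\log Y)\ll L_0,\qquad\Delta\gg Av_0\log(1/v_0).
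\]

\emph{The term $\beta=u^{1/3}v_0^{2/3}=(\lambda L_0^2)^{1/3}$.} By the first case we may assume that $\beta\ge v_0$. Take $Y=\eps_0/\beta$. Then $1/\eps_0\le Y\le K$ and $\lambda Y^3=\eps_0^3/L_0^2\le\eps_0$. Furthermore,
\[
K\lambda Y^2\le K\lambda^{1/3}L_0^{-4/3}\le K^{1/3}L_0^{-4/3}\le1 .
\]
By Proposition~\ref{p3}, the function $\varphi=\varphi^\flat$ satisfies
\[
L^*(\varphi,z)\ll\log Y+(\lambda Y^3)^{-1/2}\ll L_0,\qquad\Delta\gg A/Y\gg A\beta .
\]
This completes the proof.\qed

\end{document}
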